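\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}

\newtheorem*{main-theorem}{Main Theorem}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Ci}{{\mathcal C}^\infty}
\newcommand{\Oh}{{\mathcal O}}
\newcommand{\E}{{\mathcal E}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[A Short Proof of Non-concentration]{A Short Proof of Non-concentration near Hyperbolic Orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Christianson's logarithmic non-concentration theorem for a closed loxodromic orbit, in any dimension. It uses the unstable manifold theorem, the standard symbol calculus, and Egorov's theorem for bounded times. If $A$ is a microlocal cutoff to a neighbourhood of the orbit and $L=\log(1/h)$, we obtain
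\[
\|u\|\le C(L/h)\|APu\|+C(\sqrt L/h)\|Pu\|+C\sqrt L\,\|(I-A)u\|.
\]
The original statement omits the first term on the right. We show by an example that it is false in that form, and that the coefficient $L/h$ is optimal.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

We begin with the best known instance of the result. Let $U$ be a thin neighbourhood of a closed hyperbolic geodesic on a compact Riemannian manifold $X$. If $-\Delta u=\lambda^2u$ with $\|u\|_{L^2(X)}=1$ and $\lambda$ large, then
\begin{equation}
\label{eigen}
\int_{X\setminus U}|u|^2\,dx\ge\frac{c}{\log\lambda}.
\end{equation}
Colin de Verdi\`ere--Parisse \cite{CVP} found this rate in an example, where it is attained. It was extended to real hyperbolic orbits by Burq--Zworski \cite{BZ} and to loxodromic orbits by Christianson \cite{Ch}. Our aim is an elementary proof of the semiclassical estimate behind \eqref{eigen}.

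The general setting is as follows. Let $X$ be a closed manifold of dimension $n\ge2$, and let $P=P(h)$ be a selfadjoint semiclassical pseudodifferential operator on $X$. Its principal symbol $p$ is real, independent of $h$, elliptic near infinity, and has $0$ as a regular value. Write $\Phi_t=\exp tH_p$. A closed orbit in $p^{-1}(0)$ is \emph{loxodromic} if the spectrum of its linearized Poincar\'e map misses the unit circle. Let $\gamma$ be such an orbit, or a finite union of them.

A compact neighbourhood $K$ of $\gamma$ is \emph{isolating} if every complete trajectory contained in $K\cap p^{-1}(0)$ lies in $\gamma$. All sufficiently small compact neighbourhoods are isolating, and this is the meaning we give to a cutoff vanishing away from $\gamma$. All norms are $L^2$ norms or $L^2$ operator norms, and
\[
L=\log(1/h).
\]

\begin{main-theorem}
Suppose the principal symbol $a$ of $A\in\Psi_h^0(X)$ equals $1$ near $\gamma$ and vanishes outside an isolating neighbourhood $K$. There are $C,h_0>0$ such that for all $0<h<h_0$ and $u\in\Ci(X)$,
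\begin{equation}
\label{main}
\|u\|\le C\frac Lh\|APu\|+C\frac{\sqrt L}{h}\|Pu\|+C\sqrt L\,\|(I-A)u\|.
\end{equation}
Consequently there is $c>0$ such that
\begin{equation}
\label{mass}
\|(I-A)u\|\ge cL^{-1/2}\quad\text{whenever}\quad\|u\|=1,\quad\|Pu\|\le ch/L.
\end{equation}
This applies in particular when $Pu=\Oh(h^\infty)$.
\end{main-theorem}

The Main Theorem of \cite{Ch} asserts \eqref{mass} for $Pu=\Oh(h^\infty)$, and asserts \eqref{main} without the term $(L/h)\|APu\|$. \emph{Without that term the inequality is false.} In \S\ref{example} we show that $L/h$ cannot be replaced by anything of smaller order. The discrepancy arises in \cite[\S6.2]{Ch}, where a resolvent bound valid for data supported away from $\gamma$ is applied to general data. Thus \eqref{main} is the corrected statement, and it reduces to the printed one when $APu=0$. The factor $\sqrt L$ in the last term is sharp by \cite{CVP}. We do not need the hypothesis of \cite{Ch} that the Poincar\'e map has no negative eigenvalues.

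Three methods have been used for estimates of this kind. The first conjugates $P$ by an escape function in a two-parameter calculus, usually after a reduction to normal form \cite{BZ,Ch,Ch2}; see \cite{WZ,NZ2} for normally hyperbolic sets. The second propagates Lagrangian states for logarithmic times to obtain a dispersive estimate \cite{An,NZ1}, and Nonnenmacher--Rivi\`ere recover \eqref{eigen} this way in the appendix to \cite{Ri}. The third and shortest stays within the standard calculus, and is due to Dyatlov \cite{Dy}; see also Hintz--Vasy \cite{HV}. It is carried out for incoming and outgoing sets of codimension one, which here means $n=2$. It gives a polynomial resolvent bound in a complex strip, from which the logarithm must still be extracted by a three-lines argument.

Our proof is closest to \cite{Dy}, and takes from it the main geometric idea: quantized defining functions of the unstable manifold are damped by the evolution, and their Hamiltonian flows move mass off the trapped set. We apply this idea to a power of a single contraction instead of a resolvent. This yields both logarithmic factors directly and in all dimensions. No normal form, escape function, exotic symbol class, long-time WKB expansion, defect measure or complex analysis is needed.

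To describe the contraction, take $g\in\Ci(T^*X;[0,1])$ vanishing near $\gamma$, with $\chi:=1-g^2$ compactly supported. Given $t_0>0$, put
\begin{equation}
\label{defs}
G=\frac{g^w}{\max(1,\|g^w\|)},\qquad B=I-G^2,\qquad V=\int_{t_0}^{t_0+1}e^{-itP/h}\,dt,
\end{equation}
and
\[
W=V(BV)^N,\qquad N=\lceil\log_2(1/h)\rceil.
\]
In \S\ref{geometry} we choose $t_0$, together with functions $y_1,\dots,y_m$ which cut out the unstable manifold of $\gamma$ inside $p^{-1}(0)$. Each factor in $W$ halves their size, which leads to the first of two estimates.

\begin{theorem}
\label{thm1}
If $\supp\chi$ is close enough to $\gamma$, there is $C_0$ such that for small $h$,
\[
\|y_j^wW\|\le C_0h,\qquad j=1,\dots,m.
\]
\end{theorem}

The second says that the $N$ cutoffs in $W$ cost only a factor $\sqrt N$. We abbreviate
\[
\E(u)=h^{-1}\|Pu\|+\|(I-A)u\|+h\|u\|.
\]

\begin{theorem}
\label{thm2}
If $\supp\chi$ is close enough to $\gamma$, then for small $h$,
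\[
\|u-Wu\|\le C\frac Lh\|APu\|+C\sqrt L\,\E(u).
\]
\end{theorem}

If the right side of \eqref{main} were small compared with $\|u\|$, these theorems would make $u$ almost invariant under $e^{-isy_j^w/h}$ for a small fixed $s$. But $u$ would also be concentrated on $\gamma$, which the flows of the $y_j$ displace. The Main Theorem is the quantitative form of this contradiction.

In \S\ref{prelim} we state the facts used from semiclassical analysis and estimate $u$ away from $\gamma$. The functions $y_j$ are constructed in \S\ref{geometry}. Theorem \ref{thm1} is proved in \S\ref{proof1}, and Theorem \ref{thm2} and the Main Theorem in \S\ref{proof2}. The example in \S\ref{example} is not needed for the proof.

Two further borrowings should be mentioned. Iterating a cut-off propagator about $\log(1/h)$ times is familiar from \cite{An,NZ1}. The telescoping sum in \S\ref{proof2} is a standard device for Hilbert space contractions, and is the discrete analogue of the energy identity that produces the square root in \cite{BZ,DV}.

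\section{Preliminaries}
\label{prelim}

Let $S^k$ be the usual class of symbols of order $k$ on $T^*X$, and $\Psi_h^k(X)$ the corresponding semiclassical operators. Fix a linear quantization $b\mapsto b^w$ which takes real symbols to symmetric operators and has $1^w=I$. We write $\Oh(h)$ for an operator of norm at most $Ch$. We use three textbook facts \cite{Zw}, \cite[Appendix E]{DZ}, each of which holds uniformly for bounded families of symbols.

\smallskip
\noindent\emph{Products.} If $F_1\in\Psi_h^k$ and $F_2\in\Psi_h^{-k}$ have principal symbols $f_1$ and $f_2$, then
\begin{equation}
\label{product}
F_1F_2=(f_1f_2)^w+\Oh(h).
\end{equation}

\noindent\emph{Norms.} For $b\in S^0$, the sharp G\aa rding inequality for $\sup|b|^2-|b|^2$ gives
\begin{equation}
\label{norm}
\|b^w\|^2\le\sup|b|^2+C_bh.
\end{equation}

\noindent\emph{Egorov's theorem.} Let $Q=P$ and $q=p$, or let $Q=q^w$ with $q\in\Ci_c(T^*X)$ real. For $b\in\Ci_c(T^*X)$ and $t$ in a bounded interval,
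\begin{equation}
\label{egorov}
b^we^{-itQ/h}=e^{-itQ/h}(b\circ\exp tH_q)^w+\Oh(h).
\end{equation}

It follows from \eqref{egorov} that
\begin{equation}
\label{transport}
\|b^wu\|\le\|(b\circ\exp tH_q)^wu\|+\|b^w\|\,\|u-e^{-itQ/h}u\|+Ch\|u\|.
\end{equation}
The middle term is controlled by
\begin{equation}
\label{duhamel}
u-e^{-itQ/h}u=\frac ih\int_0^te^{-isQ/h}Qu\,ds,\qquad
\|u-e^{-itQ/h}u\|\le\frac{|t|}h\|Qu\|.
\end{equation}
These give the usual estimate away from the orbit.

\begin{lemma}
\label{away}
If $b\in S^0$ is independent of $h$ and vanishes near $\gamma$, then $\|b^wu\|\le C_b\,\E(u)$.
\end{lemma}

\begin{proof}
If $b$ is supported outside $K$, then $b^w=b^w(I-A)+\Oh(h)$ and we are done. By a finite partition of unity, it remains to treat $b$ supported in a small neighbourhood of a point $\rho\notin\gamma$. If $p(\rho)\ne0$, use $b^w=(b/p)^wP+\Oh(h)$. If $p(\rho)=0$, then $\Phi_{-t}(\rho)\notin K$ for some $t\in\R$, so $b\circ\Phi_t$ is supported outside $K$. Now apply \eqref{transport} and \eqref{duhamel} with $Q=P$.
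\end{proof}

\section{The Unstable Manifold and Defining Functions}
\label{geometry}

Since the Poincar\'e map is symplectic and has no eigenvalue of modulus one, there is an invariant splitting along $\gamma$,
\[
T\big(p^{-1}(0)\big)=\R H_p\oplus E^u\oplus E^s,\qquad\dim E^u=\dim E^s=n-1,
\]
with $\|d\Phi_t|_{E^s}\|\to0$ and $\|d\Phi_{-t}|_{E^u}\|\to0$ uniformly on $\gamma$ as $t\to+\infty$. The unstable manifold theorem \cite[\S\S6.2, 17.4]{KH} provides a smooth embedded $n$-dimensional submanifold $\Lambda$, with $\gamma\subset\Lambda\subset p^{-1}(0)$, such that $H_p$ is tangent to $\Lambda$ and $T\Lambda=\R H_p\oplus E^u$ along $\gamma$. In particular, for $t$ in a bounded interval, $\Phi_t$ maps all points of $\Lambda$ close enough to $\gamma$ into $\Lambda$.

We allow more defining functions than the codimension of $\Lambda$ requires. For this reason orientability and Jordan blocks play no role.

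\begin{lemma}
\label{functions}
There are real functions $y_1,\dots,y_m\in\Ci_c(T^*X)$, a time $t_0>0$, and an open neighbourhood $\Omega$ of $\gamma$ with the following properties.

\emph{(a)} On $[t_0,t_0+1]\times\Omega$ there are smooth functions $M_{jl}$ and $r_j$ such that
\[
y_j\circ\Phi_t=\sum_{l=1}^mM_{jl}\,y_l+r_j\,p,\qquad|M_{jl}|\le\frac1{4m}.
\]

\emph{(b)} For all sufficiently small $s>0$,
\[
\gamma\cap\bigcap_{j=1}^m\exp(sH_{y_j})(\gamma)=\emptyset.
\]
\end{lemma}

\begin{proof}
Cover $\gamma$ by finitely many coordinate cubes $O_\alpha$, with coordinates
\[
(p,\eta^\alpha,z^\alpha)\in\R\times\R^{n-1}\times\R^n,\qquad
\Lambda\cap O_\alpha=\{p=0,\ \eta^\alpha=0\}.
\]
The coordinates need not be symplectic. Choose real $\theta_\alpha\in\Ci_c(O_\alpha)$ with $\sum\theta_\alpha^2=1$ near $\gamma$, and let $y_1,\dots,y_m$ be the functions $\theta_\alpha\eta_i^\alpha$. They vanish on $\Lambda$.

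(a) For $t$ in any bounded interval, $f=y_j\circ\Phi_t$ vanishes on $\Lambda$ near $\gamma$. By Taylor's formula, $f=\sum_{i=1}^{n-1}f_i^\alpha\eta_i^\alpha+f_0^\alpha p$ near $\gamma\cap\supp\theta_\alpha$. The coefficients are smooth, also in $t$, and $f_i^\alpha=\partial f/\partial\eta_i^\alpha$ on $\gamma$ for $i\ge1$. Multiplying by $\theta_\alpha^2$ and summing, we find that near $\gamma$
\[
f=\sum_\alpha\sum_{i=1}^{n-1}(\theta_\alpha f_i^\alpha)(\theta_\alpha\eta_i^\alpha)+\Big(\sum_\alpha\theta_\alpha^2f_0^\alpha\Big)p.
\]
This is the required identity, the $M_{jl}$ being the functions $\theta_\alpha f_i^\alpha$.

At a point of $\gamma$ the vector $\theta_\alpha\,\partial/\partial\eta_i^\alpha$ is tangent to $p^{-1}(0)$. It is therefore the sum of a vector in $T\Lambda$, which $df$ annihilates, and a bounded vector $v\in E^s$. Hence
\[
\theta_\alpha f_i^\alpha=dy_j(d\Phi_t\,v)\longrightarrow0\quad\text{as }t\to+\infty,
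\]
uniformly on $\gamma$. Fix $t_0$ so that $|M_{jl}|<1/(4m)$ on $[t_0,t_0+1]\times\gamma$, and choose $\Omega$ by continuity.

(b) Otherwise there are $s_\nu\downarrow0$ and $\rho_\nu\to\rho$ in $\gamma$ with $\exp(-s_\nu H_{y_j})(\rho_\nu)\in\gamma$ for every $j$. Taking difference quotients shows that every $H_{y_j}(\rho)$ is tangent to $\gamma$, so every $dy_j(\rho)$ is a multiple of $dp(\rho)$. But $\theta_\alpha(\rho)\ne0$ for some $\alpha$, and then $d(\theta_\alpha\eta_1^\alpha)=\theta_\alpha\,d\eta_1^\alpha$ is independent of $dp$ at $\rho$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}
\label{proof1}

Take $y_j$, $t_0$ and $\Omega$ from Lemma \ref{functions}, and shrink $\Omega$ so that $a=1$ on it. In Theorems \ref{thm1} and \ref{thm2}, ``close enough'' means that
\begin{equation}
\label{support}
\supp(\chi\circ\Phi_t)\subset\Omega\quad\text{for }0\le t\le t_0+1.
\end{equation}
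Write $U(t)=e^{-itP/h}$. By \eqref{norm} we have $G=g^w+\Oh(h)$. Also $PU(t)=ihU'(t)$, so $PV=ih(U(t_0+1)-U(t_0))$. The operators in \eqref{defs} thus satisfy
\begin{equation}
\label{basic}
0\le B\le I,\qquad B=\chi^w+\Oh(h),\qquad\|V\|\le1,\qquad\|PV\|\le2h.
\end{equation}
The last bound is the reason for averaging in time.

\begin{proof}[Proof of Theorem \ref{thm1}]
By \eqref{egorov}, \eqref{product} and Lemma \ref{functions}(a),
\begin{align*}
y_j^wVB&=\int_{t_0}^{t_0+1}U(t)\big(\chi\cdot(y_j\circ\Phi_t)\big)^w\,dt+\Oh(h)\\
&=\int_{t_0}^{t_0+1}U(t)\Big(\sum_{l=1}^m(\chi M_{jl})^w\,y_l^w+(\chi r_j)^wP\Big)\,dt+\Oh(h).
\end{align*}
For small $h$, \eqref{norm} gives $\|(\chi M_{jl})^w\|\le1/(2m)$. Compose on the right with $W_k=V(BV)^k$, noting that
\[
VBW_k=W_{k+1},\qquad\|W_k\|\le1,\qquad\|PW_k\|\le2h.
\]
The numbers $d_k=\max_j\|y_j^wW_k\|$ therefore obey
\[
d_{k+1}\le\tfrac12d_k+Ch,
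\]
with $C$ independent of $k$ and $h$. Since $d_0$ is bounded and $2^{-N}\le h$, we conclude that $d_N\le2^{-N}d_0+2Ch\le C_0h$.
\end{proof}

\section{Proof of Theorem \ref{thm2} and the Main Theorem}
\label{proof2}

\subsection{Proof of Theorem \ref{thm2}}

Put $T=BV$, so that $I-T=G^2+B(I-V)$ and
\begin{equation}
\label{expand}
u-T^Nu=\Big(\sum_{k=0}^{N-1}T^kG\Big)Gu+\sum_{k=0}^{N-1}T^kB(u-Vu).
\end{equation}
By \eqref{basic}, $TT^*\le B^2\le B=I-G^2$. Hence for every $v\in L^2(X)$,
\[
\sum_{k=0}^{N-1}\|G(T^*)^kv\|^2\le\sum_{k=0}^{N-1}\Big(\|(T^*)^kv\|^2-\|(T^*)^{k+1}v\|^2\Big)\le\|v\|^2.
\]
By Cauchy--Schwarz, $\sum_{k<N}G(T^*)^k$ has norm at most $\sqrt N$, and so does its adjoint, which appears in \eqref{expand}. Since $u-Wu=(u-Vu)+V(u-T^Nu)$, we obtain
\begin{equation}
\label{three}
\|u-Wu\|\le\|u-Vu\|+\sqrt N\,\|Gu\|+N\|B(u-Vu)\|.
\end{equation}

Here $\|u-Vu\|\le C\E(u)$ by \eqref{duhamel}, and $\|Gu\|\le C\E(u)$ by Lemma \ref{away}. For the last term, \eqref{egorov} and \eqref{support} give
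\[
BU(t)(I-A)=U(t)(\chi\circ\Phi_t)^w(I-A)+\Oh(h)=\Oh(h),\qquad0\le t\le t_0+1.
\]
Splitting $Pu=APu+(I-A)Pu$ in the identity in \eqref{duhamel}, we get
\[
\|B(u-Vu)\|\le Ch^{-1}\|APu\|+C\|Pu\|.
\]
As $N\le CL\le C/h$, the theorem follows from \eqref{three}. \qed

\subsection{Proof of the Main Theorem}

Fix $g$ so that \eqref{support} holds; this fixes $C_0$. Next fix $s>0$ so small that Lemma \ref{functions}(b) applies and $2mC_0s\le1/2$.

The complements of the compact sets $\exp(sH_{y_j})(\gamma)$ cover $\gamma$. Choose $b_j\in\Ci_c(T^*X;[0,1])$ supported in these complements, with $\sum_{j=1}^mb_j=1$ near $\gamma$. Then the symbols
\[
b_0:=1-\sum_{j=1}^mb_j\qquad\text{and}\qquad b_j\circ\exp(sH_{y_j}),\quad1\le j\le m,
\]
all vanish near $\gamma$, so Lemma \ref{away} applies to them. Also $\|b_j^w\|\le2$ for $1\le j\le m$ and small $h$, by \eqref{norm}.

Applying \eqref{duhamel} to $Wu$ with $Q=y_j^w$, and using Theorem \ref{thm1}, we have
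\[
\|u-e^{-isy_j^w/h}u\|\le2\|u-Wu\|+C_0s\|u\|.
\]
Therefore \eqref{transport} gives
\[
\|b_j^wu\|\le C\E(u)+4\|u-Wu\|+2C_0s\|u\|,\qquad1\le j\le m.
\]
Adding these inequalities to $\|b_0^wu\|\le C\E(u)$ yields
\[
\|u\|\le C\E(u)+4m\|u-Wu\|+\tfrac12\|u\|.
\]
By Theorem \ref{thm2}, it follows that
\[
\|u\|\le C\frac Lh\|APu\|+C\sqrt L\,\Big(h^{-1}\|Pu\|+\|(I-A)u\|+h\|u\|\Big).
\]
For small $h$ the term $Ch\sqrt L\,\|u\|$ is absorbed on the left, which proves \eqref{main}. If $\|u\|=1$ and $\|Pu\|\le ch/L$ with $c$ small, the first two terms on the right of \eqref{main} total at most $1/2$. This proves \eqref{mass}. \qed

\begin{remark}
To deduce \eqref{eigen}, take $h=1/\lambda$ and $P=-h^2\Delta-1$, and let $\gamma$ consist of the two oriented lifts of the geodesic. If $U$ is thin enough, then by compactness the lift of any complete geodesic in $\overline U$ stays in a prescribed neighbourhood of $\gamma$. Hence $K=\{x\in\overline U,\ |p|\le1/2\}$ is isolating. Let $A=\varphi(x)\psi(P)$, where $\varphi\in\Ci_c(U;[0,1])$ is $1$ near the geodesic and $\psi\in\Ci_c((-1/2,1/2))$ is $1$ near $0$. Then $(I-A)u=(1-\varphi)u$, and \eqref{mass} gives \eqref{eigen}.
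\end{remark}

\section{An Example: The First Term Is Necessary}
\label{example}

The loss $L/h$ is the one to be expected from the resolvent lower bound of Bony--Burq--Ramond \cite{BBR} and the quasimodes of Eswarathasan--Nonnenmacher \cite{EN}. We verify it directly, using the dilation model which also appears in \cite{Dy,EN}.

\begin{proposition}
\label{counter}
There are $P$ and $\gamma$ as in \S\ref{intro}, with $\gamma$ a single orbit whose Poincar\'e map has positive eigenvalues, and smooth functions $u=u(h)$, such that for every $A$ as in the Main Theorem
\[
\|u\|=1,\qquad\|Pu\|=\Oh(h/L),\qquad\|(I-A)u\|=\Oh(h^{1/2}).
\]
\end{proposition}

For these functions the last two terms of \eqref{main} tend to $0$. So the first term cannot be removed, nor can its coefficient be replaced by $o(L/h)$.

\begin{proof}
Let $X=(\R/2\pi\mathbb Z)^2$, with coordinates $(\theta,x)$ and dual variables $(\tau,\xi)$. Let $v(x)$ be a real smooth periodic function equal to $x$ near $0$, and set
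\[
P=-h^2\Delta+hD_\theta+\tfrac12(v\,hD_x+hD_x\,v),\qquad p=\tau^2+\xi^2+\tau+v(x)\xi.
\]
At any critical point $p=-(1+v^2)/4$, so $0$ is a regular value. The circle $\gamma=\{x=\tau=\xi=0\}$ is an orbit of period $2\pi$. Near it $\dot x=x+2\xi$ and $\dot\xi=-\xi$, so the linearized Poincar\'e map has eigenvalues $e^{\pm2\pi}$.

Take $f\in\Ci_c((-1/3,-1/4))$ with $2\pi\int|f|^2=1$, and define
\[
u(\theta,x)=(Lx)^{-1/2}f\Big(\frac{\log x}{L}\Big)\quad\text{for }h^{1/3}<x<h^{1/4},
\]
with $u=0$ elsewhere. The substitution $\sigma=L^{-1}\log x$ shows that
\[
\|u\|=1,\qquad\|(x\partial_x+\tfrac12)u\|=\Oh(1/L),\qquad\|x^2\partial_x^2u\|=\Oh(1).
\]
Since $x>h^{1/3}$ on the support, $\|h^2\Delta u\|=\Oh(h^{4/3})$. Thus
\[
Pu=-h^2\Delta u-ih(x\partial_x+\tfrac12)u
\]
has norm $\Oh(h/L)$.

Finally, $R=-h^2\Delta+1-\cos x$ has principal symbol $r=\tau^2+\xi^2+1-\cos x$, which vanishes only on $\gamma$. Hence $(1-a)/r\in S^{-2}$, and $I-A=((1-a)/r)^wR+\Oh(h)$ by \eqref{product}. Since $x<h^{1/4}$ on the support of $u$, we have $\|Ru\|=\Oh(h^{1/2})$, and the last claim follows.
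\end{proof}

\end{document}
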